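\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sC}{\mathbb{C}}
\newcommand{\PCn}{\mathbb{P}(\mathbb{C}^n)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
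\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RE}{Re}

\title{Simplex inequalities for quantum states\\ induced by a $k$-point distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller and Bistro\'n showed that an $n\times n$ distance matrix induces, for each $p\ge2$, a distance $d_p$ between the pure states of an $n$-level quantum system. We prove the corresponding theorem for any number of points: whenever a cost on $k$-element sets obeys the simplex inequality, so does the induced function $d_p$ of $k$ pure states, for all $k\ge2$ and all $p\ge2$. The range of $p$ is optimal. We also bound the slack in the inequality from below, for an arbitrary cost and with equality on basis states, which strengthens the known result already for $k=2$. The main tool is a concavity inequality for block matrices, which permits a deletion--contraction induction on determinantal measures. Finally, we extend $d_p$ to mixed states for every distance matrix, and show that the Beatty--Stilck Fran\c{c}a transport semidistances can violate the triangle inequality.
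\end{abstract}

MSC classes: 54E35, 15A42, 15A45, 15A75, 81P16

\section{Introduction and main result}

The pure states of a quantum system with $n$ levels form the projective space $\PCn$. We represent them by unit vectors $\bx\in\sC^n$, or by the projections $\bx\bx^\dag$, which are the extreme points of the set $\Omega_n$ of density matrices. Unitarily invariant distances, such as $d_{\mathrm{HS}}(\bx,\by)=\|\bx\wedge\by\|$, ignore any geometry that the levels themselves may carry. The quantum transport problem of Friedland, Eckstein, Cole and \.Zyczkowski \cite{FECZ} takes such a geometry into account through a distance matrix $(E_{ij})$. On pure states, and up to normalization, it leads to
\begin{equation}\label{dp2}
d_p(\bx,\by)=\Big(\sum_{i<j}E_{ij}^p\,|x_iy_j-x_jy_i|^2\Big)^{1/p}.
\end{equation}
The triangle inequality for \eqref{dp2} was obtained in \cite{BEFMZ} for $p=2$ and special classes of distance matrices. Miller and Bistro\'n \cite[Theorem 1]{MB} then proved it for all distance matrices and all $p\ge2$.

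The triangle inequality is the first of a family of axioms. A function of $k$ points, such as the area of a triangle for $k=3$, obeys the \emph{simplex inequality} if its value on one facet of a $(k+1)$-point simplex is at most the sum of its values on the other facets \cite{Gahler,DR}. Lerman and Whitehouse \cite{LW} proved this for the polar sine $\|\bx_1\wedge\dots\wedge\bx_k\|$ of unit vectors in a real inner product space; see also Beyn \cite[Proposition 4.1]{Beyn}. Thus the inequality is known for two points and any cost, and for any number of points and a constant cost. In this paper we remove both restrictions.

\smallskip

Write $[n]=\{1,\dots,n\}$. A \emph{$k$-point cost} is a family $E=(E_I)$ of nonnegative numbers indexed by the $k$-element sets $I\subset[n]$. We call it a \emph{$k$-point distance} if
\begin{equation}\label{simplexE}
E_{T\setminus i}\le\sum_{j\in T\setminus i}E_{T\setminus j}
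\qquad\text{whenever } i\in T\subset[n],\ |T|=k+1.
\end{equation}
Zero values are allowed. Examples include the diameter of $I$ in a metric space, the $(k-1)$-dimensional volume of a Euclidean simplex with vertices $(a_i)_{i\in I}$, and the modulus of the Vandermonde determinant of complex numbers $(z_i)_{i\in I}$; for the last two see \cite{Beyn}.

Give $\Lambda^k\sC^n$ the inner product in which the vectors $\be_I=\be_{i_1}\wedge\dots\wedge\be_{i_k}$, where $I=\{i_1<\dots<i_k\}$, are orthonormal, and define the operator $\bE$ by $\bE\be_I=E_I\be_I$. For $p>0$ and $\bx_1,\dots,\bx_k\in\PCn$ put
\begin{equation}\label{dp}
d_p^E(\bx_1,\dots,\bx_k):=\Big(\sum_{|I|=k}E_I^p\,|\det\bX_I|^2\Big)^{1/p}
=\big\|\bE^{p/2}(\bx_1\wedge\dots\wedge\bx_k)\big\|^{2/p},
\end{equation}
where $\bX_I$ consists of the rows of $[\bx_1,\dots,\bx_k]$ indexed by $I$. We write $d_p$ when the cost is clear. This function is symmetric, vanishes when two arguments coincide, takes the value $E_I$ on the basis states $(\be_i)_{i\in I}$, and equals \eqref{dp2} for $k=2$. For orthonormal arguments, $d_p^p$ is the $p$-th moment of the cost in the Slater determinant state of $k$ fermions.

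Each $k$-point cost gives rise to two $(k+1)$-point costs,
\[
\Sigma_T:=\sum_{i\in T}E_{T\setminus i},\qquad M_T:=\max_{i\in T}E_{T\setminus i},
\]
and \eqref{simplexE} says that the slack $\Sigma_T-2M_T$ is nonnegative. Our main result compares this classical slack with the quantum one.

\begin{theorem}\label{main}
Let $n\ge k\ge2$ and $p\ge2$, and let $E$ be a $k$-point cost on $[n]$. Given $\bx_0,\dots,\bx_k\in\PCn$, let $D_a$ be the value of $d_p^E$ on the $k$ states that remain when $\bx_a$ is omitted.
\begin{enumerate}[(i)]
\item If $E$ is a $k$-point distance, then $d_p^E$ obeys the simplex inequality
\begin{equation}\label{simplex}
D_0\le D_1+\dots+D_k.
\end{equation}
More generally, if \eqref{simplexE} holds with a factor $K\ge1$ on its right-hand side, then \eqref{simplex} holds with the same factor.
\item With no assumption on the cost,
\begin{equation}\label{slack}
\sum_{a=0}^kD_a-2\max_aD_a\ \ge\ d_p^{\Sigma}(\bx_0,\dots,\bx_k)-2\,d_p^{M}(\bx_0,\dots,\bx_k).
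\end{equation}
\end{enumerate}
\end{theorem}

The theorem of Miller and Bistro\'n is the case $k=2$, $K=1$ of part (i). Our argument does not use it, and so also gives a short new proof of it.

\begin{remark}
For every cost, \eqref{slack} is an equality on distinct basis states, where both sides equal $\Sigma_T-2M_T$. If all the inequalities \eqref{simplexE} are strict, then \eqref{slack} gives an explicit positive gap in \eqref{simplex} for all linearly independent states. For $E\equiv1$ and $p=2$ it sharpens the polar sine inequality of \cite{LW,Beyn} to
\[
D_0+(k-1)\,\|\bx_0\wedge\dots\wedge\bx_k\|\le D_1+\dots+D_k.
\]
\end{remark}

\begin{remark}
The range $p\ge2$ cannot be enlarged. In fact, for $0<p<2$ and any nonzero $k$-point distance, the best constant in $D_0\le C(D_1+\dots+D_k)$ is $C=k^{2/p-1}>1$.

To see that this constant works, note that $(E_I^{p/2})$ is again a $k$-point distance. Theorem \ref{main}, applied to it with exponent $2$, gives $D_0^{p/2}\le\sum_{a\ge1}D_a^{p/2}$, and H\"older's inequality finishes the estimate. For optimality, relabel the points so that $E_{[k]}>0$. Let $\bx_0=k^{-1/2}(\be_1+\dots+\be_k)$, and let $\bx_a$ be the normalization of $\bx_0+\varepsilon\be_a$, where $\varepsilon>0$. Then $D_0>0$ and $\bx_0=c\,(\bx_1+\dots+\bx_k)$, with $c\to1/k$ as $\varepsilon\to0$. Multilinearity gives $D_a=c^{2/p}D_0$ for $a\ge1$, so $D_0/\sum_{a\ge1}D_a\to k^{2/p-1}$.
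\end{remark}

\begin{remark}
Both halves of the proof in \cite{MB} are specific to three vectors. The first is a Lagrange multiplier analysis of cross products in $\sC^3$. The second uses the fact that majorization in $\mathbb R^3$ is decided by the largest entry, the smallest entry and the sum. For $k\ge3$ the intermediate partial sums matter too, and the analogous majorization statement would contain the Grone--Merris--Bai theorem (Remark \ref{remGM}). We replace the first half by a perturbation bound for singular values, and the majorization by an induction which applies directly to $(\Tr\bH^{1/p})^p$.
\end{remark}

We also consider mixed states. There the transport cost of \cite{FECZ} violates the triangle inequality \cite{MillerComment}, and for $n\ge3$ no other fixed cost operator turns the optimal cost or its square root into a distance \cite{GJY}. Miller and Bistro\'n asked for a concise extension of \eqref{dp2} to a distance on $\Omega_n$ for an arbitrary distance matrix. They found one when $E_{ij}=\|\bv_i-\bv_j\|^{2/p}$ for affinely independent Euclidean vectors $\bv_i$ \cite[Section 4]{MB}. We give two extensions free of this restriction. We also show that the triangle inequality for the semidistances of Beatty and Stilck Fran\c{c}a, posed as an open problem in \cite{BF} and proved by Miller \cite{MillerSep} for order two and the distance $d_{\mathrm{HS}}$, is false in general.

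Section \ref{sec2} reduces Theorem \ref{main} to estimates for the eigenvalues of certain $(k+1)\times(k+1)$ matrices. Section \ref{sec3} proves these estimates (Theorem \ref{spectral}) and completes the proof. Section \ref{sec4} treats mixed states.

\section{The $n=k+1$ case and a reduction to eigenvalues}\label{sec2}

Throughout this section $V$ is a complex inner product space of dimension $k+1$, so that $\Lambda^kV$ also has dimension $k+1$. The singular values of an operator $\bA$ on $\Lambda^kV$ are denoted by $s_0(\bA)\ge\dots\ge s_k(\bA)$, and $\|\bA\|=s_0(\bA)$.

\begin{proposition}\label{local}
Let $p\ge2$, and let $\bH\succeq0$ be an operator on $\Lambda^kV$ with eigenvalues $\lambda_0\ge\dots\ge\lambda_k$. For unit vectors $\bx_0,\dots,\bx_k\in V$ put
\[
\xi_a:=\bigwedge_{b\ne a}\bx_b,\qquad
D_a:=\langle\xi_a|\bH\xi_a\rangle^{1/p},\qquad
\mu_j:=\|\bx_0\wedge\dots\wedge\bx_k\|^{2/p}\lambda_j^{1/p}.
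\]
Then
\begin{equation}\label{localineq}
|D_0-\mu_0|+\mu_1+\dots+\mu_k\le D_1+\dots+D_k.
\end{equation}
\end{proposition}

The proof rests on a special case of the concave Mirsky inequality, for which see \cite{Aud,Foucart}. This case has a short direct proof, which we include.

\begin{lemma}\label{mirsky}
If $0<r\le1$ and $\bR$ has rank at most one, then
\[
\sum_j\big|s_j(\bA+\bR)^r-s_j(\bA)^r\big|\le\|\bR\|^r.
\]
\end{lemma}
\begin{proof}
We use two classical facts \cite[Sections 3.3--3.4]{HJ}. Weyl's inequalities give $s_{j+1}(\bA+\bR)\le s_j(\bA)$ and $s_{j+1}(\bA)\le s_j(\bA+\bR)$. Hence the open intervals $J_j\subset(0,\infty)$ with endpoints $s_j(\bA)$ and $s_j(\bA+\bR)$ are pairwise disjoint. Mirsky's inequality bounds their total length $\sum_j|s_j(\bA+\bR)-s_j(\bA)|$ by the trace norm of $\bR$, which equals $\|\bR\|$. Since $t\mapsto rt^{r-1}$ is nonincreasing, the sum in question is
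\[
\int_{\bigcup_jJ_j}rt^{r-1}\dd t\le\int_0^{\|\bR\|}rt^{r-1}\dd t=\|\bR\|^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Identify $\Lambda^{k+1}V$ isometrically with $\sC$, and let $\delta:=\bx_0\wedge\dots\wedge\bx_k\in\sC$. In suitable orthonormal bases of $V$ and $\Lambda^kV$, the pairing $(\bv,\eta)\mapsto\bv\wedge\eta$ takes the form $\sum_jv_j\eta_j$. Therefore the linear functionals $f_a(\eta):=(-1)^a\bx_a\wedge\eta$ on $\Lambda^kV$ have norm one. They satisfy $f_a(\xi_a)=\delta$, and $f_a(\xi_b)=0$ for $b\ne a$. If $\delta\neq0$, then the $\xi_a$ form a basis, and so
\[
\sum_{a=0}^kf_a(\eta)\,\xi_a=\delta\,\eta\qquad\text{for all }\eta\in\Lambda^kV.
\]
By continuity this holds for $\delta=0$ as well. Applying $\bH^{1/2}$, we get
\[
\delta\,\bH^{1/2}=\bR_0+\bR_1+\dots+\bR_k,\qquad\text{where }\ \bR_a\eta:=f_a(\eta)\,\bH^{1/2}\xi_a.
\]
Put $r=2/p$. Each $\bR_a$ has rank at most one, and $\|\bR_a\|^r=D_a$. Starting from $\bR_0$, add $\bR_1,\dots,\bR_k$ one at a time and apply Lemma \ref{mirsky} at each step. This gives
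\[
\sum_j\big|s_j(\delta\bH^{1/2})^r-s_j(\bR_0)^r\big|\le D_1+\dots+D_k.
\]
Here $s_j(\delta\bH^{1/2})^r=\mu_j$, while the numbers $s_j(\bR_0)^r$ are $D_0,0,\dots,0$. This is \eqref{localineq}.
\end{proof}

For $n=k+1$ we may take $\bH=\bE^p$. The numbers $\lambda_j^{1/p}$ are then the costs of the facets of $[n]$, so \eqref{simplexE} gives $\mu_0\le\mu_1+\dots+\mu_k$, and \eqref{simplex} follows. For larger $n$ the states lie in some subspace $V\subset\sC^n$ of dimension $k+1$, and we need the same information about the compression of $\bE^p$ to $\Lambda^kV$.

\section{An auxiliary concavity result and the proof of the simplex inequality}\label{sec3}

Fix a $k$-point cost $E$. For a subspace $V\subset\sC^n$ of dimension $k+1$, let $\bH_V$ be the compression of $\bE^p$ to $\Lambda^kV$, and let $\xi_V$ be a unit vector spanning $\Lambda^{k+1}V$. The numbers
\[
P_V(T):=|\langle\be_T|\xi_V\rangle|^2,\qquad |T|=k+1,
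\]
form a probability distribution, known as the determinantal measure of $V$ \cite{Lyons}. For a positive-semidefinite operator $\bH$ write
\[
\Psi(\bH):=\big(\Tr\bH^{1/p}\big)^p.
\]

\begin{theorem}\label{spectral}
For every $p\ge2$ and every subspace $V\subset\sC^n$ of dimension $k+1$,
\begin{align}
\Psi(\bH_V)&\ge\sum_TP_V(T)\,\Sigma_T^p,\label{lower}\\
\|\bH_V\|&\le\sum_TP_V(T)\,M_T^p.\label{upper}
\end{align}
\end{theorem}

The bound \eqref{upper} follows from the projection argument used for $k=2$ in \cite[Section 3]{MB}. It is also a form of Lyons' stochastic domination theorem \cite{Lyons}.

The new estimate is \eqref{lower}. We prove it by conditioning $P_V$ on whether $T$ contains a given point, a type of induction familiar from the work of Feder and Mihail \cite{FM}. The two conditional measures come from subspaces $V_0$ and $V_1$. However, $\bH_V$ is not the corresponding convex combination of $\bH_{V_0}$ and $\bH_{V_1}$, so the well-known concavity of $\Psi$ (see \cite{BH}) does not apply. The next lemma is the substitute we need.

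\begin{lemma}\label{block}
Let $p\ge2$. For $t\in[0,1]$ consider the block matrix
\begin{equation}\label{Ht}
\bH_t=\begin{bmatrix}h&\sqrt{1-t}\,\bb^\dag\\[2pt] \sqrt{1-t}\,\bb&(1-t)\bA+t\bB\end{bmatrix},
\end{equation}
where $h$ is a scalar, $\bb\in\sC^k$, and $\bA,\bB$ are $k\times k$ matrices. If $\bH_0\succeq0$ and $\bB\succeq0$, then $\bH_t\succeq0$ and
\[
\Psi(\bH_t)\ge(1-t)\Psi(\bH_0)+t\,\Psi(\bH_1).
\]
\end{lemma}
\begin{proof}
We have $\bH_t=\bD\bH_0\bD+t(0\oplus\bB)\succeq0$, where $\bD=1\oplus\sqrt{1-t}\,\bI$. By continuity we may assume that $p>2$, $0<t<1$ and $\bH_0\succ0$. Then $\bH_t\succ0$. Put $\beta:=1/(p-1)$, so that $0<\beta<1$.

\smallskip
\emph{Step 1: duality.} We use the standard reverse H\"older inequality\footnote{Its use for block matrices, through the construction of test matrices $\bG$, also appears in recent work on norm compression \cite{Zhang}.}: if $\bH\succeq0$ and $\bG\succ0$, then
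\begin{equation}\label{holder}
\Tr\bG^{-\beta}\le1\quad\Longrightarrow\quad\Psi(\bH)\le\Tr\bH\bG.
\end{equation}
Indeed, in an orthonormal eigenbasis of $\bH$, with eigenvalues $\lambda_j$, H\"older's inequality gives
\[
\sum_j\lambda_j^{1/p}\le\Big(\sum_j\lambda_jG_{jj}\Big)^{1/p}\Big(\sum_j(G_{jj})^{-\beta}\Big)^{1-1/p},
\]
and $(G_{jj})^{-\beta}\le(\bG^{-\beta})_{jj}$ by Jensen's inequality. From now on let
\[
\bG:=\big(\Tr\bH_t^{1/p}\big)^{p-1}\,\bH_t^{1/p-1}=:\begin{bmatrix}g&\bc^\dag\\ \bc&\bF\end{bmatrix}.
\]
This matrix is positive definite, with $\Tr\bG^{-\beta}=1$ and $\Tr\bH_t\bG=\Psi(\bH_t)$. From it we shall build test matrices for $\bH_0$ and $\bH_1$ that have the same lower right block $\bF$.

\smallskip
\emph{Step 2: an integral formula.} For a Hermitian matrix $\bG'=\left[\begin{smallmatrix}g'&\bc'^\dag\\ \bc'&\bF\end{smallmatrix}\right]$ and $s\ge0$, consider the Schur complement
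\[
S_{\bG'}(s):=g'+s-\bc'^\dag(\bF+s\bI)^{-1}\bc'=\frac{\det(\bG'+s\bI)}{\det(\bF+s\bI)}.
\]
As $\bF\succ0$, we have $\bG'\succ0$ if and only if $S_{\bG'}(0)>0$. Because $0<\beta<1$, the constant $\kappa:=\int_0^\infty\log(1+s)\,s^{-1-\beta}\dd s$ is finite. Rescaling $s$ gives
\begin{equation}\label{scalar}
\lambda^{-\beta}=\int_0^\infty\log\Big(1+\frac s\lambda\Big)\dd\nu(s)\quad\text{for }\lambda>0,
\qquad\text{where }\dd\nu(s):=\kappa^{-1}s^{-1-\beta}\dd s.
\end{equation}
Summing \eqref{scalar} over the eigenvalues of $\bG'\succ0$ and subtracting the same sum for $\bF$, we obtain
\begin{equation}\label{J}
J(\bG'):=\Tr\bG'^{-\beta}-\Tr\bF^{-\beta}=\int_0^\infty\log\frac{S_{\bG'}(s)}{S_{\bG'}(0)}\dd\nu(s).
\end{equation}
Since $(\bF+s\bI)^{-1}\preceq\bF^{-1}$, we have $S_\bG(s)\ge S_\bG(0)+s$. Thus \eqref{scalar} and \eqref{J} give $J(\bG)\ge S_\bG(0)^{-\beta}$. In other words,
\begin{equation}\label{gamma}
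\gamma:=J(\bG)^{-1/\beta}\quad\text{satisfies}\quad0<\gamma\le S_\bG(0).
\end{equation}

\smallskip
\emph{Step 3: the test matrices.} Define
\[
\bG_0:=\begin{bmatrix}\dfrac{g-t\gamma}{1-t}&\dfrac{\bc^\dag}{\sqrt{1-t}}\\[10pt] \dfrac{\bc}{\sqrt{1-t}}&\bF\end{bmatrix},
\qquad
\bG_1:=\begin{bmatrix}\gamma&0\\0&\bF\end{bmatrix}.
\]
Clearly $\bG_1\succ0$ and $J(\bG_1)=\gamma^{-\beta}=J(\bG)$. Direct substitution shows that
\begin{equation}\label{Smix}
S_\bG(s)=(1-t)S_{\bG_0}(s)+t\,S_{\bG_1}(s)\qquad\text{for all }s\ge0.
\end{equation}
By \eqref{gamma}, the number $\theta:=t\gamma/S_\bG(0)$ lies in $(0,1)$. Taking $s=0$ in \eqref{Smix} gives $(1-t)S_{\bG_0}(0)=(1-\theta)S_\bG(0)>0$, so $\bG_0\succ0$. We can now rewrite \eqref{Smix} as
\[
\frac{S_\bG(s)}{S_\bG(0)}=(1-\theta)\frac{S_{\bG_0}(s)}{S_{\bG_0}(0)}+\theta\,\frac{S_{\bG_1}(s)}{S_{\bG_1}(0)}.
\]
By \eqref{J} and the concavity of the logarithm, $J(\bG)\ge(1-\theta)J(\bG_0)+\theta J(\bG_1)$. As $J(\bG_1)=J(\bG)$, this forces $J(\bG_0)\le J(\bG)$. Consequently,
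\[
\Tr\bG_0^{-\beta}\le1\qquad\text{and}\qquad\Tr\bG_1^{-\beta}=1.
\]
Both matrices may therefore be used in \eqref{holder}, and we conclude that
\begin{align*}
\Psi(\bH_t)=\Tr\bH_t\bG
&=hg+2\sqrt{1-t}\,\RE(\bb^\dag\bc)+(1-t)\Tr\bA\bF+t\Tr\bB\bF\\
&=(1-t)\Tr\bH_0\bG_0+t\Tr\bH_1\bG_1\\
&\ge(1-t)\Psi(\bH_0)+t\,\Psi(\bH_1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
We prove \eqref{lower} by induction on the number of sets in the support of $P_V$. If the support is a single set $T$, then $V$ is spanned by the $\be_i$ with $i\in T$. The eigenvalues of $\bH_V$ are then $E_{T\setminus i}^p$, $i\in T$, and \eqref{lower} is an equality.

Otherwise some $j\in[n]$ belongs to some, but not all, of the sets in the support. Then $V\not\subset\be_j^\perp$ and $\be_j\notin V$. The subspace $W:=V\cap\be_j^\perp$ has dimension $k$, and its orthogonal complement in $V$ is spanned by a unit vector of the form
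\[
\bv=\sqrt{1-t}\,\bu+\sqrt t\,\be_j,\qquad0<t<1,
\]
where $\bu$ is a unit vector orthogonal to $\be_j$. Since $\bv$ and $\be_j$ are orthogonal to $W$, so is $\bu$. Put
\[
V_0:=W\oplus\sC\bu,\qquad V_1:=W\oplus\sC\be_j.
\]
Choose an orthonormal basis $\bw_1,\dots,\bw_k$ of $W$, and let $\omega:=\bw_1\wedge\dots\wedge\bw_k$ and $\omega_a:=\bigwedge_{l\ne a}\bw_l$. In the decomposition
\[
\bv\wedge\omega=\sqrt{1-t}\;\bu\wedge\omega+\sqrt t\;\be_j\wedge\omega,
\]
the first term involves only vectors $\be_T$ with $j\notin T$, and the second only those with $j\in T$. Hence
\begin{equation}\label{Pmix}
P_V=(1-t)P_{V_0}+t\,P_{V_1},
\end{equation}
and the supports of $P_{V_0}$ and $P_{V_1}$ are disjoint. Each of them is thus strictly smaller than the support of $P_V$.

The vectors $\omega,\ \bv\wedge\omega_1,\dots,\bv\wedge\omega_k$ form an orthonormal basis of $\Lambda^kV$. Replacing $\bv$ by $\bu$ or by $\be_j$ gives orthonormal bases of $\Lambda^kV_0$ and $\Lambda^kV_1$. The vectors $\omega$ and $\bu\wedge\omega_a$ lie in the span of the $\be_I$ with $j\notin I$, whereas the vectors $\be_j\wedge\omega_a$ lie in the span of the $\be_I$ with $j\in I$. These two spans are orthogonal and invariant under $\bE^p$. In the bases just described, the matrices of $\bH_V$, $\bH_{V_0}$ and $\bH_{V_1}$ are therefore the matrices $\bH_t$, $\bH_0$ and $\bH_1$ of \eqref{Ht}, with
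\begin{align*}
h&=\langle\omega|\bE^p\omega\rangle,
&A_{al}&=\langle\bu\wedge\omega_a|\bE^p(\bu\wedge\omega_l)\rangle,\\
b_a&=\langle\bu\wedge\omega_a|\bE^p\omega\rangle,
&B_{al}&=\langle\be_j\wedge\omega_a|\bE^p(\be_j\wedge\omega_l)\rangle.
\end{align*}
Lemma \ref{block}, the induction hypothesis and \eqref{Pmix} now give
\[
\Psi(\bH_V)\ge(1-t)\Psi(\bH_{V_0})+t\,\Psi(\bH_{V_1})\ge\sum_TP_V(T)\,\Sigma_T^p.
\]

We turn to \eqref{upper}. Let $\eta\in\Lambda^kV$ be a unit vector. By the form of the pairing noted in the proof of Proposition \ref{local}, there is a unit vector $\by\in V$ with $\by\wedge\eta=\xi_V$. For $s\ge0$, let $\Pi_s$ be the orthogonal projection onto the span of the $\be_I$ with $E_I^p\le s$. Let $\Pi_s'$ be the orthogonal projection onto the span of the $\be_T$ with $M_T^p\le s$. The coefficient of $\be_T$ in $\by\wedge\eta$ involves only the coefficients of $\eta$ at the facets of $T$. Hence $\Pi_s'\xi_V=\Pi_s'(\by\wedge\Pi_s\eta)$. Exterior multiplication by a unit vector is a contraction, so $\|\Pi_s'\xi_V\|\le\|\Pi_s\eta\|$. It follows that
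\[
\langle\eta|\bE^p\eta\rangle=\int_0^\infty\big(1-\|\Pi_s\eta\|^2\big)\dd s
\le\int_0^\infty\big(1-\|\Pi_s'\xi_V\|^2\big)\dd s=\sum_TP_V(T)\,M_T^p.
\]
Maximizing over $\eta$ proves \eqref{upper}.
\end{proof}

The main theorem now follows by combining the two sections.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $n>k$. Choose a subspace $V$ of dimension $k+1$ containing $\bx_0,\dots,\bx_k$, and apply Proposition \ref{local} to $\bH=\bH_V$. The numbers $D_a$ in that proposition are those of the theorem. Write $\bx_0\wedge\dots\wedge\bx_k=\delta\,\xi_V$. For any $(k+1)$-point cost $F$, definition \eqref{dp} reads
\[
d_p^F(\bx_0,\dots,\bx_k)=|\delta|^{2/p}\Big(\sum_TP_V(T)F_T^p\Big)^{1/p}.
\]
Theorem \ref{spectral} therefore gives
\begin{equation}\label{mubounds}
\mu_0+\dots+\mu_k\ge d_p^\Sigma(\bx_0,\dots,\bx_k),\qquad\mu_0\le d_p^M(\bx_0,\dots,\bx_k).
\end{equation}

For (ii), relabel the states so that $D_0=\max_aD_a$. By \eqref{localineq},
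\[
D_1+\dots+D_k-D_0\ge(\mu_0+\dots+\mu_k)-2\mu_0,
\]
and \eqref{mubounds} yields \eqref{slack}.

For (i), keep the original labels. The hypothesis means that $\Sigma_T\ge(1+1/K)M_T$ for all $T$. By \eqref{mubounds} this implies $\mu_1+\dots+\mu_k\ge\mu_0/K$. Since $K\ge1$, inequality \eqref{localineq} gives
\[
D_1+\dots+D_k\ge|D_0-\mu_0|+\frac{\mu_0}K\ge\frac{D_0}K.
\]

Finally, if $n=k$, regard $\sC^k$ as a subspace of $V=\sC^{k+1}$ and extend $E$ by zero. The $k+1$ states are linearly dependent, so all the $\mu_j$ vanish. Proposition \ref{local} then gives \eqref{simplex} for every labelling of the states. The right-hand side of \eqref{slack} is zero in this case, so both parts follow.
\end{proof}

\begin{remark}\label{remGM}
Let $n=k+2$ and $V=(1,\dots,1)^\perp$. Given a graph on $[n]$, put $E_I=1$ if $[n]\setminus I$ is an edge and $E_I=0$ otherwise. Then $P_V$ is uniform, and $n\bH_V$ has the spectrum $(\ell_j)$ of the graph Laplacian restricted to $V$. So \eqref{lower} becomes $\sum_j\ell_j^{1/p}\ge(\sum_i\deg(i)^p)^{1/p}$.

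The direct analogue of the convexity theorem of \cite{MB} would say that the spectrum of $\bH_V$ is majorized by the $P_V$-average of the decreasing rearrangements of $(E^p_{T\setminus i})_{i\in T}$. In this example that statement is the Grone--Merris conjecture, proved by Bai \cite{Bai}. We do not know whether it holds for general $V$, and our proof does not need it.
\end{remark}

\section{Extensions to mixed states}\label{sec4}

Once Theorem \ref{main} is available, an explicit extension can be obtained by averaging. For $\rho\in\Omega_n$ and $\bu\notin\ker\rho$, let $[\rho\bu]:=\rho\bu/\|\rho\bu\|$. With $\mathrm d\bu$ denoting the uniform probability measure on the unit sphere of $\sC^n$, set
\begin{equation}\label{dtilde}
\tilde d_p(\rho_1,\dots,\rho_k):=\Big(\int d_p\big([\rho_1\bu],\dots,[\rho_k\bu]\big)^p\dd\bu\Big)^{1/p}.
\end{equation}
The integrand is bounded and defined almost everywhere.

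\begin{proposition}
For any $k$-point distance and any $p\ge2$, the function $\tilde d_p$ on $\Omega_n^k$ is continuous and symmetric, vanishes when two arguments coincide, obeys the simplex inequality, and agrees with $d_p$ on pure states. For $k=2$ and any distance matrix, it is a distance inducing the standard topology of $\Omega_n$.
\end{proposition}
\begin{proof}
Continuity follows from dominated convergence. The simplex inequality follows from Theorem \ref{main} and Minkowski's inequality. If $\rho=\bx\bx^\dag$, then $[\rho\bu]$ equals $\bx$ up to a phase, so $\tilde d_p$ extends $d_p$. The other assertions about general $k$ are immediate.

Let $k=2$, let $E_{ij}>0$ for $i\ne j$, and suppose that $\tilde d_p(\rho,\sigma)=0$. Then $\rho\bv\wedge\sigma\bv=0$ for almost all $\bv$, and hence for all $\bv$. Fix $\bu$ with $\rho\bu\ne0$ and write $\sigma\bu=c\,\rho\bu$. Polarization gives $\rho\bu\wedge(\sigma-c\rho)\bv=0$ for all $\bv$, so the range of $\sigma-c\rho$ lies in the line $\sC\rho\bu$. If $\sigma=c\rho$, then $\sigma=\rho$ by comparing traces. If not, the identity $\rho\bv\wedge(\sigma-c\rho)\bv=0$ shows that $\rho\bv\in\sC\rho\bu$ for all $\bv$ outside a proper subspace, and hence for all $\bv$. Both states then have range $\sC\rho\bu$, and again $\rho=\sigma$. Thus $\tilde d_p$ is a distance. A continuous distance on a compact space induces its topology.
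\end{proof}

Formula \eqref{dtilde} is not defined through a transport problem, so we give a second extension which is. For the rest of the paper, $k=2$ and $(E_{ij})$ is a distance matrix. A \emph{plan} between $\rho$ and $\sigma$ is a finite or countable family $(w_l,\bx_l,\by_l)$ of positive weights and pure states with $\sum_lw_l\bx_l\bx_l^\dag=\rho$ and $\sum_lw_l\by_l\by_l^\dag=\sigma$. The Beatty--Stilck Fran\c{c}a semidistance \cite{BF} of order $q\ge1$ built on $d_p$ is
\[
W_{p,q}(\rho,\sigma):=\inf_{\text{plans}}\Big(\sum_lw_l\,d_p(\bx_l,\by_l)^q\Big)^{1/q}.
\]
Borsoni's folded Wasserstein distance \cite{Borsoni} of order $p$ is the chain envelope
\[
\overline W_p(\rho,\sigma):=\inf\Big\{\sum_{l=1}^mW_{p,p}(\rho_{l-1},\rho_l)\ \Big|\ m\ge1,\ \rho_l\in\Omega_n,\ \rho_0=\rho,\ \rho_m=\sigma\Big\}.
\]
Borsoni shows, under general hypotheses, that such envelopes are distances inducing the standard topology. A priori they may shorten the distance between pure states, and he excludes this when that distance comes from a norm. For $d_p$ no such assumption is needed.

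\begin{theorem}\label{folded}
For every distance matrix and every $p\ge2$, the function $\overline W_p$ is a distance on $\Omega_n$ which induces the standard topology and agrees with $d_p$ on pure states. Moreover, $W_{p,p}$ obeys the triangle inequality whenever at least one of the three states is pure.\footnote{For the Hilbert--Schmidt cost and a pure intermediate state, see T\'oth and Pitrik \cite{TP}.}
\end{theorem}
\begin{proof}
For completeness we first check the metric and topological assertions. Let $m_-$ and $m_+$ be the smallest and largest off-diagonal entries of $(E_{ij})$. We claim that
\begin{equation}\label{twosided}
\tfrac{m_-}{\sqrt2}\,\|\rho-\sigma\|_{\mathrm F}\le\overline W_p(\rho,\sigma)\le W_{p,p}(\rho,\sigma)\le m_+\|\sqrt\rho-\sqrt\sigma\|_{\mathrm F}^{2/p},
\end{equation}
where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. For pure states,
\[
d_p(\bx,\by)\ge m_-\|\bx\wedge\by\|=\tfrac{m_-}{\sqrt2}\|\bx\bx^\dag-\by\by^\dag\|_{\mathrm F}.
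\]
This lower bound passes to plans by Jensen's inequality, and then to chains by the triangle inequality for the norm.

For the upper bound, take an orthonormal basis $(\bu_l)$ in which the traceless matrix $\rho-\sigma$ has zero diagonal, for example the discrete Fourier transform of an eigenbasis. Put $w_l=\|\sqrt\rho\,\bu_l\|^2=\|\sqrt\sigma\,\bu_l\|^2$. For $w_l>0$, the vectors $\bx_l=w_l^{-1/2}\sqrt\rho\,\bu_l$ and $\by_l=w_l^{-1/2}\sqrt\sigma\,\bu_l$ define a plan. The estimate $d_p(\bx_l,\by_l)^p\le m_+^p\|\bx_l-\by_l\|^2$ completes the proof of \eqref{twosided}. Since $\overline W_p$ is symmetric and obeys the triangle inequality by construction, it is a distance inducing the standard topology.

Now fix a pure state $\bx$. By \eqref{dp2} there is a matrix $\bG_\bx\succeq0$ such that $d_p(\bx,\by)^p=\by^\dag\bG_\bx\by$ for all unit vectors $\by$. Hence
\[
\phi(\rho):=(\Tr\bG_\bx\rho)^{1/p}=\Big(\sum_lw_l\,d_p(\bx,\by_l)^p\Big)^{1/p}
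\]
for \emph{every} decomposition $\rho=\sum_lw_l\by_l\by_l^\dag$ into pure states. In particular, $\phi(\rho)=W_{p,p}(\bx\bx^\dag,\rho)$. Apply the triangle inequality for $d_p$ to each term of a plan between $\rho$ and $\sigma$, with $\bx$ as the third state, and then use Minkowski's inequality. This gives
\[
|\phi(\rho)-\phi(\sigma)|\le W_{p,p}(\rho,\sigma)\le\phi(\rho)+\phi(\sigma).
\]
These are the three triangle inequalities for the triple $\bx\bx^\dag,\rho,\sigma$. Summing the left inequality along a chain from $\bx\bx^\dag$ to $\by\by^\dag$, we get $\overline W_p(\bx\bx^\dag,\by\by^\dag)\ge\phi(\by\by^\dag)=d_p(\bx,\by)$. The chain with one step gives the reverse inequality.
\end{proof}

The passage to chains cannot be omitted. The next example also shows that the purity assumption in Theorem \ref{folded} cannot be relaxed to rank two.

\begin{proposition}
Let $n=4$ and $0<\varepsilon\le1$. Consider the distance matrix with $E_{12}=E_{34}=\varepsilon$ and $E_{13}=E_{14}=E_{23}=E_{24}=1$. There are states $\rho,\tau,\sigma$ of rank two, independent of $\varepsilon$, such that for all $p\ge2$ and $q\ge1$,
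\[
W_{p,q}(\rho,\tau)\le\varepsilon,\qquad W_{p,q}(\tau,\sigma)\le\varepsilon,\qquad W_{p,q}(\rho,\sigma)\ge5^{-1/p}.
\]
For $\varepsilon\le1/5$, the Beatty--Stilck Fran\c{c}a semidistance therefore violates the triangle inequality at every order $q$. No relaxed triangle inequality holds with a constant independent of the pure-state distance.
\end{proposition}
\begin{proof}
Let $\ba=2\be_1+\be_3$ and $\bb=\be_1+2\be_3$, and define
\begin{gather*}
\rho=\tfrac18\big(\ba\ba^\dag+3\be_4\be_4^\dag\big),\qquad
\sigma=\tfrac18\big(\bb\bb^\dag+3\be_2\be_2^\dag\big),\\
\tau=\tfrac18\big(\ba\ba^\dag+3\be_3\be_3^\dag\big)=\tfrac18\big(\bb\bb^\dag+3\be_1\be_1^\dag\big).
\end{gather*}
The first expression for $\tau$ gives a plan from $\rho$ to $\tau$ which only moves $\be_4$ to $\be_3$. The second gives a plan from $\tau$ to $\sigma$ which only moves $\be_1$ to $\be_2$. This proves the two upper bounds.

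A plan between $\rho$ and $\sigma$ can only use unit vectors from their respective ranges. These have the form $\bx=(2\alpha,0,\alpha,\beta)$ and $\by=(\gamma,\delta,2\gamma,0)$. Keeping only the four terms of \eqref{dp2} indexed by $13$, $14$, $23$ and $24$, we find
\[
d_p(\bx,\by)^p\ge9|\alpha\gamma|^2+|\beta\gamma|^2+|\alpha\delta|^2+|\beta\delta|^2
\ge\tfrac15\big(5|\alpha|^2+|\beta|^2\big)\big(5|\gamma|^2+|\delta|^2\big)=\tfrac15.
\]
Hence $W_{p,q}(\rho,\sigma)\ge5^{-1/p}\ge5^{-1/2}>2/5$, which gives the violation for $\varepsilon\le1/5$. Letting $\varepsilon\to0$ proves the last assertion.
\end{proof}

\end{document}
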